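\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath}
\numberwithin{equation}{section}
\begin{document}

\title{Scalar hair on the cosmological horizon and Coleman--De Luccia instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which potentials allow static scalar hair on a cosmological horizon. No spatial symmetry is assumed, and the horizon may enclose any number of black holes. For every positive potential $U$ without runaway, a static solution with hair exists if and only if $U$ admits a Coleman--De Luccia instanton. An instanton also bounds the range and the gradient of the hair. We obtain explicit no scalar hair theorems for nonconvex potentials. For every positive quartic potential, hair exists precisely when $U''+4U/3<0$ at the top of the barrier ($8\pi G=1$). In a range of parameters hair exists but is never spherically symmetric.
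\end{abstract}

\maketitle

\section{Introduction}

Two statements in general relativity go by the name of no hair. According to the cosmic one, a positive cosmological constant drives an expanding universe toward de Sitter space \cite{GH}. According to the black hole one, a few conserved charges determine the final state of a collapse \cite{RW}. The two meet in a static region enclosed by a cosmological horizon. The simplest question about such a region is whether it can hold a nonconstant scalar field.

For asymptotically flat black holes, Bekenstein excluded scalar hair when the potential is convex \cite{Bek1}. In spherical symmetry it is enough that the potential be nonnegative \cite{Heu,Bek2,Sud}. Cai and Ji \cite{CJ} carried the latter theorem over to anti-de Sitter black holes. In the presence of a cosmological horizon they could exclude hair only for convex potentials (their Theorem 3). Bhattacharya and Lahiri \cite{BL} proved the convex case without spherical symmetry. Later work has treated charged scalars \cite{AL}, spherical and warped product solutions in higher dimensions \cite{IMY}, and complete static solutions without horizons \cite{Rei}.

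Convexity cannot simply be dropped. Torii, Maeda and Narita \cite{TMN} found spherical hairy solutions numerically for the double well potential, and Lavrelashvili and Lehners \cite{LL} found further families. These solutions appear only when the barrier is sufficiently curved. To our knowledge, the boundary between the potentials which allow hair and those which do not has remained unknown.

A similar threshold occurs in vacuum decay, where one asks whether the $O(4)$ symmetric instanton of Coleman and De Luccia (CDL) \cite{CDL} exists. Let $U$ be the potential including the cosmological constant, and put $8\pi G=1$. Following Jensen and Steinhardt \cite{JS}, Balek and Demetrian \cite{BD} argued that an instanton exists if $U''+4U/3<0$ at the top of the barrier, and that it exists only if this inequality holds somewhere. The condition at the top is not necessary for general potentials \cite{BD,HW}. For quartic potentials Balek and Demetrian conjectured, on numerical evidence, that it is necessary.

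Here we show that the two existence problems are equivalent. A static solution with scalar hair, whatever its shape and its number of horizons, forces the existence of a CDL instanton. Conversely, each instanton continues to a static solution with hair on its cosmological horizon. Convexity in the theorem of Cai and Ji is thus replaced by a necessary and sufficient condition, which involves only ordinary differential equations.

The main step is a gradient estimate. Comparison with a one-dimensional model goes back to Modica \cite{Mod}, Kr\"oger \cite{Kro}, and Bakry and Qian \cite{BQ}; see \cite{AX,EGM} for nonlinear equations. In those works the metric and its Ricci bound are given. In our problem they depend on the unknown field, and the model must itself gravitate. We combine the comparison with Coleman's overshoot and undershoot argument \cite{Col}, which supplies a continuous family of models.

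The paper is arranged as follows. In Sec.~II we define static regions and study the instanton equations. In Sec.~III we prove the equivalence. In Sec.~IV we derive explicit no hair theorems, solve the quartic case, and compare with the spherical problem. We conclude in Sec.~V.

\section{Einstein-scalar theory with a positive cosmological constant}

We use units $8\pi G=c=1$ and the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac12R-\frac12(\nabla\phi)^2-U(\phi)\right],
\qquad U=\Lambda+V .
\end{equation}
Throughout, $U$ is smooth and positive. This includes the case $\Lambda>0$, $V\ge0$ of Ref.~\cite{CJ}. A prime denotes $d/d\phi$. The field equations are
\begin{equation}
R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+Ug_{\mu\nu},\qquad
\nabla^2\phi=U'(\phi).
\label{field}
\end{equation}
We say that $U$ has {\it no runaway} if, whenever $\phi_1<\phi_2$ and $U'(\phi_1)>0>U'(\phi_2)$, there are critical points of $U$ both below $\phi_1$ and above $\phi_2$. This holds if $U\to\infty$ in both directions, if $U$ is periodic, and trivially if $U$ is convex.

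By a {\it static region} we mean a solution of the form
\begin{equation}
ds^2=-N^2dt^2+h ,
\end{equation}
where $h$, $N$ and $\phi$ are smooth fields on a compact connected 3-manifold $\Sigma$ with nonempty boundary. The lapse $N$ is positive in the interior and vanishes on $\partial\Sigma$. Each boundary component is a regular nondegenerate horizon: if $h=dx^2+h_x$ in Gaussian coordinates near it, then $h_x$, $\phi$ and $N/x$ are smooth even functions of $x$, and $N/x$ equals a constant $\kappa>0$ at $x=0$. This is the usual regularity condition at a bifurcation surface.

The region inside a cosmological horizon and outside any number of black holes is of this kind. The surface gravities may differ, and nothing is assumed beyond the horizons. We say that the region has {\it hair} if $\phi$ is not constant.

It is convenient to calculate with the Riemannian metric $N^2d\tau^2+h$, which also satisfies Eqs.~(\ref{field}). Near a given horizon this metric is smooth if $\tau$ has period $2\pi/\kappa$. Hence every point of $\Sigma$, including a horizon point, is an interior point of a smooth local Riemannian solution. Local arguments such as the strong maximum principle \cite{GT} therefore apply on all of $\Sigma$, and no common period is needed. From now on $\nabla$, $\Delta$ and $g$ refer to this metric, and $w=|\nabla\phi|^2$.

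{\it Lemma 1}: In a static region with hair, the extreme values of $\phi$ satisfy
\begin{equation}
U'(\phi_{\min})>0>U'(\phi_{\max}).
\end{equation}

{\it Proof}: At a minimum $U'=\Delta\phi\ge0$. If $U'(\phi_{\min})=0$, then $u=\phi-\phi_{\min}\ge0$ solves $\Delta u=cu$ with a bounded function $c$. The strong maximum principle then gives $u\equiv0$, contrary to the assumption. The maximum is treated in the same way.

Next consider the equations
\begin{equation}
\ddot\psi+\nu\frac{\dot a}{a}\dot\psi=U'(\psi),\qquad
\ddot a=-\frac a\nu\left[\dot\psi^2+U(\psi)\right],
\label{ode}
\end{equation}
where a dot denotes $d/ds$, with initial conditions
\begin{equation}
a(0)=0,\qquad \dot a(0)=1,\qquad \psi(0)=\alpha,\qquad\dot\psi(0)=0 .
\end{equation}
We take $\nu=3$ unless stated otherwise. Values slightly above 3 will be needed once. With $p=\dot\psi$, the problem reads
\begin{equation}
a^\nu p=\int_0^s a^\nu U'\,d\sigma,\qquad
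a=s-\frac1\nu\int_0^s(s-\sigma)\,a\,(p^2+U)\,d\sigma,\qquad
\psi=\alpha+\int_0^sp\,d\sigma .
\label{int}
\end{equation}
For small $s$ these equations define a contraction for the continuous functions $(p,a/s,\psi)$. So there is a unique solution, which we call a {\it trajectory}. It depends smoothly on $(\alpha,\nu)$, and $\psi$ and $a/s$ are smooth and even in $s$. Near the origin,
\begin{equation}
p=\frac{U'(\alpha)}{\nu+1}\,s+O(s^3).
\label{start}
\end{equation}
As long as $p>0$ we define the {\it profile} $F=F_{\alpha,\nu}$ by
\begin{equation}
F(\psi(s))=p(s)^2 ,
\end{equation}
and we write $F_\alpha=F_{\alpha,3}$.

For $\nu=3$ there is the first integral
\begin{equation}
\dot a^2=1+\frac{a^2}{3}\left(\frac12p^2-U\right),
\label{fried}
\end{equation}
and the metric $ds^2+a^2d\Omega_3^2$ with $\phi=\psi(s)$ solves Eqs.~(\ref{field}). A {\it CDL instanton} is a trajectory on an interval $[0,s_*]$ with $a>0$ and $p>0$ in the interior, and with
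\begin{equation}
a(s_*)=0,\qquad\dot a(s_*)=-1,\qquad p(s_*)=0 .
\end{equation}
It is a smooth solution on $S^4$, in which the field rises from $\alpha$ to $\beta=\psi(s_*)$.

Fix a critical point $\phi_+$ of $U$, and let $\alpha<\phi_+$ with $U'(\alpha)>0$. Follow the trajectory on the largest interval $(0,s_*)$ on which $a>0$, $p>0$ and $\psi<\phi_+$. The next two lemmas are a precise form of the familiar shooting argument \cite{Col,BD}.

{\it Lemma 2}: For $\nu=3$ the value $s_*$ is finite, and exactly one of the following occurs.

(i) Overshoot: $a(s_*)>0$, $p(s_*)>0$ and $\psi(s_*)=\phi_+$.

(ii) Undershoot: $a(s_*)>0$, $p(s_*)=0$ and $U'(\psi(s_*))<0$.

(iii) The trajectory is a CDL instanton, and $U'(\beta)<0$.

\noindent Cases (i) and (ii) both persist under small changes of $(\alpha,\nu)$.

{\it Proof}: We have $\ddot a\le-k^2a$, where $3k^2$ is the minimum of $U$ on $[\alpha,\phi_+]$. Hence $s_*\le\pi/k$ by Sturm comparison. Since $a$ is concave, it has a limit at $s_*$.

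Suppose this limit is positive. Then $p$ is bounded by Eq.~(\ref{int}), and the solution continues past $s_*$. If $p(s_*)>0$ we have (i). If $p(s_*)=0$, then $U'=\ddot\psi\le0$ at $s_*$. Equality would make $\psi$ constant by uniqueness, so we have (ii), with $\psi(s_*)<\phi_+$. In both cases the end condition is met transversally. Together with Eq.~(\ref{start}) this proves persistence.

Suppose instead that $a\to0$. By Eq.~(\ref{int}), $a^3p$ tends to a limit $c\ge0$. If $c>0$, then $ap\to\infty$, and Eq.~(\ref{fried}) gives $\dot a^2\le a^2p^2$ near $s_*$. Thus $\psi\ge{\rm const}-\ln a\to\infty$, which is impossible. So $c=0$ and $a^3p=-\int_s^{s_*}a^3U'd\sigma$. As $a$ decreases near $s_*$, we get $p=O(s_*-s)$, and then $\dot a\to-1$ by Eq.~(\ref{fried}). The reversed solution satisfies Eqs.~(\ref{int}) with initial value $\beta$, so it is smooth at $s_*$. It is nonconstant and decreasing, so Eq.~(\ref{start}) and uniqueness give $U'(\beta)<0$.

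{\it Lemma 3}: Let $\phi_-<m<\phi_+$, with $U'(\phi_-)=0$ and $U'>0$ on $(\phi_-,m]$. Then the trajectories with $\alpha>\phi_-$ close to $\phi_-$ overshoot. Moreover, $F_\alpha\to\infty$ uniformly on $[m,\phi_+]$ as $\alpha\to\phi_-$.

{\it Proof}: For $\alpha=\phi_-$ the solution is $\psi\equiv\phi_-$, $a=\ell\sin(s/\ell)$, where $\ell^2=3/U(\phi_-)$. Given a large number $L$, choose $s_1<\pi\ell$ at which $-3\dot a/a>L$. Put $d=(m-\phi_-)/2$.

For $\alpha$ close to $\phi_-$ we still have $-3\dot a/a>L$ at $s_1$, and $\psi<m-d$ on $[0,s_1]$. The function $\dot a/a$ is decreasing, so for $s\ge s_1$
\begin{equation}
\frac{dp}{d\psi}\ge\frac{U'(\psi)}{p}+L .
\label{kick}
\end{equation}
By Lemma 2 the trajectory cannot end where $U'>0$. It therefore passes $\psi=m$, and by Eq.~(\ref{kick}) it does so with $p\ge Ld$.

Take $L^2d$ larger than the maximum of $|U'|$ on $[\phi_-,\phi_+]$. Then the right side of Eq.~(\ref{kick}) is positive whenever $p\ge Ld$. Hence $p\ge Ld$ from then on, which excludes (ii) and (iii). Since $L$ is arbitrary, the lemma follows.

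\section{Scalar hair and the Coleman--De Luccia instanton}

Consider a static region with hair, and let $\phi_+>\phi_{\max}$ be a critical point of $U$. If a trajectory with $\alpha<\phi_{\min}$ overshoots, its profile is smooth and positive on the whole range of $\phi$. We can then compare $w$ with $F(\phi)$.

We first need the equation obeyed by $F$. Put $\theta=\nu\dot a/a$ and $Y=U'-F'/2$. Since $\ddot\psi=F'/2$, Eqs.~(\ref{ode}) become
\begin{equation}
Y=\theta p,\qquad\dot\theta=-\frac{\theta^2}{\nu}-F-U .
\end{equation}
Differentiating the first relation and multiplying by $p$, we find
\begin{equation}
\frac12FF''+\frac12U'F'=\frac14F'^2+\frac{Y^2}{\nu}+F\,(U''+U+F).
\label{Feq}
\end{equation}
For $\nu=3$ this is equivalent to the known equation for $U-F/2$, the tunneling potential \cite{BD,Esp}.

{\it Lemma 4}: Let $(\alpha,\nu)$ move along a continuous path on which $\alpha<\phi_{\min}$, $\nu\ge3$, and every trajectory overshoots. If $w<F_{\alpha,\nu}(\phi)$ on $\Sigma$ at the start of the path, the same holds along the whole path.

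{\it Proof}: Otherwise, since $\Sigma$ is compact, there is a first parameter value at which $z=w-F(\phi)$ has maximum zero. At a zero of $z$ we have $w=F>0$. We work near such a point. The Bochner formula and Eqs.~(\ref{field}) give
\begin{equation}
\frac12\Delta w=|\nabla\nabla\phi|^2+(U''+U)\,w+w^2 .
\label{boch}
\end{equation}
The component of the Hessian of $\phi$ along the unit vector $\nabla\phi/\sqrt w$ is
\begin{equation}
\frac{\nabla w\cdot\nabla\phi}{2w}=\frac{F'}2+\zeta,\qquad
\zeta=\frac{\nabla z\cdot\nabla\phi}{2w}.
\end{equation}
The trace of the Hessian over the three orthogonal directions is therefore $Y-\zeta$. Using $\nu\ge3$ we obtain
\begin{equation}
|\nabla\nabla\phi|^2\ge\left(\frac{F'}2+\zeta\right)^2+\frac{(Y-\zeta)^2}{\nu}
\ge\frac14F'^2+\frac{Y^2}\nu+\left(F'-\frac{2Y}\nu\right)\zeta .
\end{equation}
Also $\Delta F(\phi)=F''w+F'U'$. Combining these relations with Eq.~(\ref{Feq}), we reach
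\begin{equation}
\frac12\Delta z\ge\left(F'-\frac{2Y}{\nu}\right)\frac{\nabla\phi\cdot\nabla z}{2w}
+\left(U''+U+w+F-\frac12F''\right)z .
\end{equation}
The coefficients are locally bounded and $z\le0$. By the strong maximum principle, $z$ vanishes near each of its zeros. The sign of the last coefficient is irrelevant here, because the maximum is zero.

Since $\Sigma$ is connected, $z\equiv0$. But at a minimum of $\phi$ we have $z=-F(\phi_{\min})<0$. This contradiction proves the lemma.

We can now prove the main result.

{\it Theorem 1}: Let $U$ be a smooth positive potential with no runaway. A static region with scalar hair exists if and only if $U$ admits a CDL instanton. Moreover, for every static region with hair there is a CDL instanton, with end values $\alpha<\beta$ and profile $F$, such that
\begin{equation}
\alpha\le\phi\le\beta,\qquad|\nabla\phi|^2\le F(\phi)
\label{bound}
\end{equation}
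throughout the region, including its horizons.

{\it Proof}: (i) Suppose that an instanton exists. Write
\begin{equation}
d\Omega_3^2=d\chi^2+\sin^2\chi\,d\varphi^2+\cos^2\chi\,d\tau^2,\qquad0\le\chi\le\pi/2 ,
\end{equation}
and put $\tau=it$, as in the thermal picture of vacuum decay \cite{BW}. This gives a solution of Eqs.~(\ref{field}) with
\begin{equation}
N=a\cos\chi,\qquad h=ds^2+a^2(d\chi^2+\sin^2\chi\,d\varphi^2),\qquad\phi=\psi(s).
\label{patch}
\end{equation}
Here $\Sigma$ is one half of a smooth 3-sphere, and $|\nabla N|=1$ on its boundary $\chi=\pi/2$. The reflection across this boundary preserves $h$ and $\phi$ and reverses $N$, so the horizon is regular. We thus have a ball enclosed by a single cosmological horizon, on which $\phi$ takes all values from $\alpha$ to $\beta$. For this solution $w=F(\phi)$, so the bound (\ref{bound}) is sharp.

(ii) Suppose that a static region has hair. By Lemma 1 and the absence of runaway, there are a largest critical point $\phi_-<\phi_{\min}$ and a critical point $\phi_+>\phi_{\max}$. We have $U'>0$ on $(\phi_-,\phi_{\min}]$.

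Let $\alpha_*$ be the largest number in $(\phi_-,\phi_{\min}]$ such that all trajectories with $\phi_-<\alpha<\alpha_*$ overshoot. It exists by Lemma 3 with $m=\phi_{\min}$. That lemma also gives $w<F_\alpha(\phi)$ for $\alpha$ near $\phi_-$. By Lemma 4,
\begin{equation}
w<F_\alpha(\phi)\quad{\rm on}\ \Sigma,\qquad\phi_-<\alpha<\alpha_* .
\label{slide}
\end{equation}

The trajectory from $\alpha_*$ cannot undershoot, because undershooting persists under small changes of $\alpha$. We claim that it cannot overshoot either. If it did, persistence would force $\alpha_*=\phi_{\min}$, and all $(\alpha,\nu)$ near $(\phi_{\min},3)$ would overshoot. Within this neighborhood, start from some $\alpha<\phi_{\min}$ and $\nu=3$, raise $\nu$ slightly, and then let $\alpha$ increase to $\phi_{\min}$. Equation (\ref{slide}) and Lemma 4 give, for some $\nu>3$,
\begin{equation}
w\le F_{\phi_{\min},\nu}(\phi)\quad{\rm wherever}\ \phi>\phi_{\min}.
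\end{equation}
By Eq.~(\ref{start}) it follows that
\begin{equation}
\limsup_{\phi\to\phi_{\min}}\frac{w}{\phi-\phi_{\min}}
\le\frac{2U'(\phi_{\min})}{\nu+1}<\frac12U'(\phi_{\min}).
\label{slope}
\end{equation}
On the other hand, at a minimum of $\phi$ the four-dimensional Hessian has trace $U'(\phi_{\min})>0$. So it has an eigenvalue $e\ge U'(\phi_{\min})/4$. Along the geodesic in the corresponding direction, $w/(\phi-\phi_{\min})$ tends to $2e\ge U'(\phi_{\min})/2$. This contradicts Eq.~(\ref{slope}) and proves the claim.

By Lemma 2 the trajectory from $\alpha_*$ is therefore a CDL instanton. Let $F$ be its profile and $\beta$ its end value. Since $U'(\beta)<0$, we have $\alpha_*\le\phi_{\min}<\beta$. Letting $\alpha\to\alpha_*$ in Eq.~(\ref{slide}), we get
\begin{equation}
w\le F(\phi)\quad{\rm wherever}\ \alpha_*<\phi<\beta .
\label{almost}
\end{equation}

It remains to show that $\phi_{\max}\le\beta$. If not, the set $\{\phi>\beta\}$ has a boundary point in the interior of $\Sigma$. Near that point choose a small geodesic ball which lies in the set and touches the level $\phi=\beta$ at a point $P$. In this ball
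\begin{equation}
\Delta_h\phi+N^{-1}\nabla N\cdot\nabla\phi=U'(\phi)<0 ,
\end{equation}
so Hopf's boundary lemma \cite{GT} gives $w(P)>0$. Then $P$ is a limit of points with $\phi<\beta$. Equation (\ref{almost}) gives $w(P)\le F(\beta)=0$, a contradiction.

Finally, if $\phi$ takes the value $\alpha_*$ or $\beta$, it has an extremum there and $w=0$. This completes the proof of Eq.~(\ref{bound}).

The bound also says that the hair cannot be thinner than the wall of the instanton. Two points at which the field has the values $\phi_1<\phi_2$ are separated by a proper distance of at least $\int_{\phi_1}^{\phi_2}F^{-1/2}d\phi$. This is the distance between the same two values in the instanton.

\section{No scalar hair theorems for nonconvex potentials}

We now look for conditions which can be checked directly on the potential. The following two both hold when $U''+4U/3\ge0$, and in particular when $U$ is convex. Runaway is allowed.

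{\it Theorem 2}: In a static region the scalar field is constant if either of the following holds.

(A) Whenever $\phi_1<\phi_2$ and $U'(\phi_1)>0>U'(\phi_2)$,
\begin{equation}
U'(\phi_1)-U'(\phi_2)\le\frac43\int_{\phi_1}^{\phi_2}U\,d\phi .
\label{A}
\end{equation}

(B) On an interval containing the range of $\phi$ there is a smooth function $y(\phi)>0$ with
\begin{equation}
y''<\frac23y,\qquad y\left(U''+\frac43U\right)\ge3y'U' .
\label{B}
\end{equation}

{\it Proof}: (A) Suppose there is hair. We first remove any runaway. By Lemma 1 we can enlarge $[\phi_{\min},\phi_{\max}]$ slightly, with $U'>0$ on the added left piece and $U'<0$ on the added right piece. Keep $U$ unchanged on $[\phi_{\min},\phi_{\max}]$, and multiply $U'$ by a cutoff with values in $[0,1]$ which vanishes outside the enlarged interval. On the added pieces this lowers $|U'|$ and raises $U$. The new potential is positive, has no runaway, still satisfies (A), and admits the same solution. By Theorem 1 it has an instanton.

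Let $s_e$ be the unique point of this instanton with $\dot a=0$, and put $\psi_e=\psi(s_e)$ and $W(\psi)=\int_{\psi_e}^\psi U\,d\phi$. From Eqs.~(\ref{ode}),
\begin{equation}
\frac{d}{ds}\left(3a^3\dot a\,p+a^4W\right)=a^3\dot a\,(3U'+4W)-a^4p^3 .
\end{equation}
The bracket on the left vanishes at $0$, $s_e$ and $s_*$. Hence $\dot a\,(3U'+4W)$ is positive somewhere in each of the intervals $(0,s_e)$ and $(s_e,s_*)$. This gives values $\phi_1<\psi_e<\phi_2$ with
\begin{equation}
3U'(\phi_1)>4\int_{\phi_1}^{\psi_e}U\,d\phi>0,\qquad
-3U'(\phi_2)>4\int_{\psi_e}^{\phi_2}U\,d\phi>0 .
\end{equation}
The sum of these inequalities contradicts Eq.~(\ref{A}).

(B) Here we use an identity of the type introduced by Obata \cite{Oba} and developed, on a fixed background, in Refs.~\cite{GS,BVV}. Define the traceless tensors
\begin{equation}
E_{\mu\nu}=\nabla_\mu\nabla_\nu\phi-\frac14U'g_{\mu\nu},\qquad
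Q_{\mu\nu}=\nabla_\mu\phi\nabla_\nu\phi-\frac14wg_{\mu\nu}.
\end{equation}
Then $|Q|^2=3w^2/4$, and Eqs.~(\ref{field}) give
\begin{align}
\nabla^\mu(E_{\mu\nu}\nabla^\nu\phi)&=|E|^2+\left(\frac34U''+U\right)w+w^2,\\
\nabla^\mu(w\nabla_\mu\phi)&=2E\cdot Q+\frac32U'w .
\end{align}
For the vector field
\begin{equation}
J_\mu=\frac1yE_{\mu\nu}\nabla^\nu\phi-\frac{3y'}{2y^2}\,w\nabla_\mu\phi
\end{equation}
we therefore obtain
\begin{equation}
y\,\nabla^\mu J_\mu=\left|E-\frac{2y'}{y}Q\right|^2+\left(1-\frac{3y''}{2y}\right)w^2
+\frac34\left(U''+\frac43U-\frac{3y'}{y}U'\right)w .
\end{equation}
The field $J$ is tangent to $\Sigma$ and smooth up to the boundary, where $N=0$. So the integral of $N\nabla^\mu J_\mu={\rm div}_h(NJ)$ over $\Sigma$ vanishes. By Eq.~(\ref{B}) all three terms on the right are nonnegative, and the second is positive where $w\ne0$. Hence $w\equiv0$.

For quartic potentials these results give a complete algebraic answer. Part (i) of the next theorem is the instanton criterion of Refs.~\cite{JS,BD}, read through Theorem 1; we include a proof for completeness. Part (ii) is its converse.

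{\it Theorem 3}: (i) Suppose that $U$ has no runaway and has a critical point $\phi_0$ with
\begin{equation}
U''(\phi_0)+\frac43U(\phi_0)<0 .
\label{top}
\end{equation}
Then there is a static region with hair.

(ii) If $U$ is a positive polynomial of degree four, a static region with hair exists if and only if Eq.~(\ref{top}) holds at a critical point.

{\it Proof}: (i) Let $\phi_-$ be the largest critical point below $\phi_0$, and let $\phi_+$ be a critical point above it. Put $\mu^2=-U''(\phi_0)$ and $\ell^2=3/U(\phi_0)$, so that $\mu^2>4/\ell^2$.

For $\alpha=\phi_0-\epsilon$ we have, on compact subintervals of $[0,\pi\ell)$, $\psi=\phi_0+\epsilon u+O(\epsilon^2)$ and $a=a_0+O(\epsilon^2)$. Here $a_0=\ell\sin(s/\ell)$ and
\begin{equation}
\ddot u+3\frac{\dot a_0}{a_0}\dot u=-\mu^2u,\qquad u(0)=-1,\qquad\dot u(0)=0 .
\end{equation}
The function $q=\dot u/a_0$ satisfies
\begin{equation}
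\frac d{ds}\left(a_0^5\dot q\right)=-\left(\mu^2-\frac4{\ell^2}\right)a_0^5\,q,\qquad q(0)=\frac{\mu^2}4 .
\end{equation}
If $q$ stayed positive, $a_0^5\dot q$ would be negative and decreasing, and $q$ would tend to $-\infty$ as $s\to\pi\ell$. So $q$ has a zero, which is simple, and $\dot u$ changes sign. Thus the trajectory undershoots for small $\epsilon>0$.

By Lemma 3 the trajectories starting near $\phi_-$ overshoot. By Lemma 2, overshoots and undershoots form disjoint open subsets of the interval $(\phi_-,\phi_0)$. Some value of $\alpha$ therefore gives an instanton, and Theorem 1 applies.

(ii) Only necessity remains. If there is hair, Lemma 1 shows that $U'$ has three simple zeros and that $\phi$ stays between the outer two. After a translation and possibly a reflection of $\phi$, we may write $\phi=A\xi$ and
\begin{equation}
U'=\lambda A^3\xi(\xi+1)(\xi-b),\qquad\lambda,A>0,\quad0<b\le1,\quad-1\le\xi\le b .
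\end{equation}
Then
\begin{equation}
U=U_0-\lambda A^4\xi^2K,\qquad K=\frac b2-\frac{1-b}3\,\xi-\frac14\xi^2 ,
\end{equation}
and on this interval
\begin{equation}
0\le K\le\frac b2+\frac{(1-b)^2}9 .
\end{equation}
At the top of the barrier, $\mu^2=-U''(0)=\lambda A^2b$. Since $U\ge0$ at $\xi=-1$, we have $U_0\ge\lambda A^4(1+2b)/12$.

Suppose that Eq.~(\ref{top}) fails, that is, $4U_0/3\ge\mu^2$. Then
\begin{equation}
\frac43U\ge\mu^2\frac U{U_0}\ge\mu^2-\lambda A^2\xi^2\,\frac{12bK}{1+2b}.
\label{q1}
\end{equation}
Choose the linear function
\begin{equation}
y=1-\frac{2(1-b)}{3b}\,\xi .
\end{equation}
On $[-1,b]$ it satisfies $0<y\le(2+b)/(3b)$, and $y''=0$. In the combination below, the terms linear and cubic in $\xi$ cancel:
\begin{equation}
y\,(U''+\mu^2)-3y'U'=\lambda A^2\xi^2\left[3+\frac{2(1-b)^2}{3b}\right].
\label{q2}
\end{equation}
Because $(2+b)/(1+2b)\le1/b$, we also have
\begin{equation}
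\frac{12\,b\,yK}{1+2b}\le\frac{4K}b\le2+\frac{4(1-b)^2}{9b}.
\label{q3}
\end{equation}
Equations (\ref{q1}), (\ref{q2}) and (\ref{q3}) give
\begin{equation}
y\left(U''+\frac43U\right)-3y'U'\ge\lambda A^2\xi^2\left[1+\frac{2(1-b)^2}{9b}\right]\ge0 .
\end{equation}
Condition (B) of Theorem 2 holds, so $\phi$ is constant. This contradiction proves the theorem.

The proof of necessity uses only $U\ge0$. It therefore covers the quartic potentials of Ref.~\cite{BD}, whose true vacuum has zero energy. Any smooth nonconstant $O(4)$ solution on $S^4$ yields a static region with hair by Eq.~(\ref{patch}). So there are no instantons in the ``grey zone'' of that paper, as was conjectured there.

We give two examples. For the double well $V=\lambda(\phi^2-v^2)^2/4$ with $\Lambda>0$, Theorem 3 shows that hair exists if and only if
\begin{equation}
4\Lambda<\lambda v^2(3-v^2).
\label{dw}
\end{equation}
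For the axion potential $V=m^2f^2[1+\cos(\phi/f)]$ with $\Lambda>0$, the quantity $U''+4U/3$ is an affine function of $\cos(\phi/f)$, and it is positive at the minima of $V$. It is therefore nonnegative everywhere unless Eq.~(\ref{top}) holds at the maxima. By Theorems 2 and 3, hair exists if and only if
\begin{equation}
4\Lambda<m^2(3-8f^2).
\end{equation}

Finally we return to the spherically symmetric setting of Ref.~\cite{CJ}, where the constant $4/3$ can be improved.

{\it Theorem 4}: If $U''+2U\ge0$, a spherically symmetric static region, with a regular center or between two horizons, has no scalar hair.

{\it Proof}: Write $h=dx^2+r(x)^2d\Omega_2^2$, and denote $d/dx$ by a subscript. Equations (\ref{field}) include
\begin{gather}
\phi_{xx}+\left(\frac{N_x}N+\frac{2r_x}r\right)\phi_x=U',\\
\frac{N_{xx}}N+\frac{2r_xN_x}{rN}=-U,\qquad
\frac{N_{xx}}N+\frac{2r_{xx}}r=-\phi_x^2-U .
\end{gather}
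The function $u=\phi_x/N$ is smooth up to the horizons, because $\phi_x$ and $N$ are both odd there. Differentiating the first equation and using the other two, we find
\begin{equation}
\left(N^3r^2u_x\right)_x=N^3r^2\left(U''+2U+\phi_x^2+\frac{2r_x^2}{r^2}\right)u .
\end{equation}
Multiply by $u$ and integrate. The boundary terms vanish, since $N=0$ at a horizon and $r=0$ at a center. What remains is a sum of nonnegative integrals equal to zero. One of them is $\int Nr^2\phi_x^4\,dx$, so $\phi_x\equiv0$.

For the double well,
\begin{equation}
U''+2U=2\Lambda-\lambda v^2+\frac12\lambda v^4+\lambda(3-v^2)\phi^2+\frac12\lambda\phi^4 .
\end{equation}
Equation (\ref{dw}) implies $v^2<3$. Hence in the range
\begin{equation}
\lambda v^2(2-v^2)\le4\Lambda<\lambda v^2(3-v^2)
\end{equation}
static hair exists, but no hairy solution is spherically symmetric. Spherical searches such as those of Refs.~\cite{TMN,LL} cannot detect this range.

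\section{Conclusion and discussion}

We have found a necessary and sufficient condition for static scalar hair within a cosmological horizon. For a positive potential without runaway, such hair exists exactly when a CDL instanton exists. If there is no instanton, neither the cosmological horizon nor any black hole inside it can carry hair. The condition is decided by shooting in one parameter. For quartic and axion potentials it reduces to a single inequality at the top of the barrier. The convex no hair theorems of Refs.~\cite{CJ,BL} for a single real scalar field with $U>0$ are special cases of Theorem 2.

When $\phi$ is constant, it sits at a critical point of $U$, and the metric is a static vacuum metric with cosmological constant $U(\phi)$. In spherical symmetry it is then de Sitter, Schwarzschild-de Sitter or Nariai. Without symmetry no such conclusion is possible, since static vacuum solutions with several black holes exist \cite{DGSW,McC,LR}. Our theorems apply to those horizon configurations as well.

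The results have some limits. The no hair statements hold with any number of black holes, but the hairy solution (\ref{patch}) contains none. We have not proved that every potential with an instanton also admits a hairy black hole. We have not studied the stability of the hair, or its continuation beyond the cosmological horizon. Degenerate horizons, rotation, gauge fields and multiple scalar fields are not covered. It would be interesting to know whether a small black hole can always be placed in equilibrium in the solution (\ref{patch}) when the instanton is nondegenerate.

\end{document}
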